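\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}

\title{A short proof of the cornered skein lasagna gluing formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blackwell, Krushkal and Luo showed that gluing $4$-manifolds with corners corresponds to taking the tensor product of their skein lasagna bimodules. We give a short proof of this theorem by cutting along a variable hypersurface, supplied by Sard's theorem. Isotopies need not be put in general position, and no tangency or passage of an input ball through the cut has to be analyzed. The same proof gives the self-gluing formula.
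\end{abstract}
\maketitle

\section{Introduction}

Morrison, Walker and Wedrich \cite{MWW22} extended the $\mathfrak{gl}_N$ link homology of Khovanov and Rozansky \cite{KR} to framed links $L$ in the boundary of any smooth oriented $4$-manifold $X$. Their invariant, the skein lasagna module $\Sk(X,L)$, is spanned by decorated surfaces in $X$ called lasagna fillings, and Ren and Willis \cite{RW} proved that it can detect exotic smooth structures. Computations depend on cutting $X$ into pieces, as in the handle formulas of Manolescu--Neithalath \cite{MN} and Manolescu--Walker--Wedrich \cite{MWW23}.

A general formula of this kind is the main theorem of Blackwell, Krushkal and Luo \cite{BKL}. Let $Y_1,Y_2,Y_3$ be $3$-manifolds bounded by the same surface $\Sigma$, and let $P\subset\Sigma$ be a finite set of signed framed points. Tangles in $Y_i$ ending on $P$ are the objects of a category $\Sk(Y_i,P)$. A cornered $4$-manifold $X_i$ with boundary $(-Y_i)\cup_\Sigma Y_{i+1}$ determines a bimodule $F_{X_i,P}$ over the categories of its two faces. Our purpose is to give a simpler proof of the following statement, which appears below as Theorem~\ref{thm:gluing}.

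\begin{theorem*}[\cite{BKL}]
Gluing of fillings induces an isomorphism of $(\Sk(Y_1,P),\Sk(Y_3,P))$-bimodules
\[
F_{X_1,P}\otimes_{\Sk(Y_2,P)}F_{X_2,P}\;\cong\;F_{X_1\cup_{Y_2}X_2,P}.
\]
\end{theorem*}

The inverse should cut a filling along $Y_2$, and the difficulty is to show that isotopic fillings give the same tensor. In \cite[Section~3.1]{BKL} the isotopy is made generic, so that there are finitely many Morse tangencies with $Y_2$ and finitely many crossings of $Y_2$ by input balls. These events are then localized with the fragmentation lemma. Martin, Stelow and Wattal \cite[Theorem~4.1]{MSW} obtained the formula independently, over a field, by adapting an argument of \cite{MN}. They divide the isotopy into stages of two types. A ball crossing is handled with a displaced copy of $Y_2$, and the remaining stages are handled by inserting the surface swept out by the intersections with $Y_2$.

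As Wedrich points out in \cite{Wed}, the formula is an instance of Walker's gluing principle for skein modules \cite[4.4.2]{Walker}. The usual proof of that principle fragments an isotopy into moves supported in small balls, and conjugates each move off the cut by a shift of the collar. See \cite[Section~4.3]{HSS} for a concise version, and \cite{BH,RST,MuW} for other treatments of excision in skein theory. To cut the intermediate skeins in this approach, one must again put them in transverse position.

We cut instead along any hypersurface $Y_2\times\{t\}$ in a collar that happens to be transverse to the filling. The proof then has three steps.
\begin{enumerate}
\item All such levels $t$ give the same tensor. This is the defining relation of the tensor product.
\item If the input balls are small, then by Sard's theorem such a level exists at \emph{every} moment of a given isotopy.
\item Where there is one such level there are two, and a short isotopy can be performed first away from one of them and then away from the other. So the tensor is locally constant in time.
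\end{enumerate}
Thus nothing ever moves near the hypersurface along which we are cutting. The proof needs no generic one-parameter families, no list of singular events, no swept-out surfaces and no decomposition into moves supported in small balls.

\subsection*{Acknowledgments}
The definitions and theorems below are those of \cite{BKL}, and the plan of inverting gluing by cutting is shared with \cite{Walker,BKL,MSW}. Slicing at variable regular levels is a familiar device in other settings, notably the deformation invariance of string diagrams \cite{JS} and the study of cobordism categories \cite{GMTW}. The one-line cutoff \eqref{eq:cutoff} is borrowed from the standard proof of the fragmentation lemma \cite{Ban}. Our contribution is to combine these devices into a proof of the gluing formula.

\section{Background and definitions}\label{sec:background}

Manifolds are smooth, compact and oriented, and may be empty or disconnected. Links, tangles and surfaces in them are oriented, framed and neatly embedded. We write $I=[-1,1]$. Let $Z$ be $\mathfrak{gl}_N$ Khovanov--Rozansky homology over $\Z$, regarded as in \cite{MWW22} as an invariant of links in abstract $3$-spheres.

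An \emph{isotopy} of a $4$-manifold $X$ is a smooth family of diffeomorphisms $h_s\colon X\to X$, $s\in[0,1]$, that fix $\partial X$ pointwise, with $h_0=\id$. It is \emph{stationary near} a subset if all $h_s$ are the identity on one neighborhood of that subset.

\begin{definition}[\cite{MWW22}]
Let $L\subset\partial X$ be a link. A \emph{lasagna filling} $F$ of $(X,L)$ consists of finitely many disjoint \emph{input balls} $B_i\subset\operatorname{int}X$, a surface $S\subset X\setminus\bigcup_i\operatorname{int}B_i$ bounded by $L$ and links $L_i\subset\partial B_i$, and labels $v_i\in Z(L_i)$. The \emph{skein lasagna module} $\Sk(X,L)$ is the abelian group generated by fillings, subject to the following relations.
\begin{itemize}
\item[(R1)] A filling is linear in each label.
\item[(R2)] An input ball $B_i$ may be replaced by a filling of $(B_i,L_i)$, with surface $S'$ and labels $v_j'$, provided that $Z(S')(\bigotimes_j v_j')=v_i$.
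\item[(R3)] $F=h_1F$ for every isotopy $h_s$.
\end{itemize}
The bidegree of $F$ is $\sum_i\deg v_i+(0,(1-N)\chi(S))$.
\end{definition}

Here diffeomorphisms transport the labels along with the rest of a filling, and they preserve (R1) and (R2). By the isotopy extension theorem, a smooth family of fillings with constant boundary link has constant class in $\Sk(X,L)$. Smoothing corners of $X$ does not affect the module.

Two fillings $a,b$ that restrict to the same tangle on a common face can be glued to a filling $a\cup b$, and this operation is bilinear on skein modules. As usual, gluing is done using collars, whose choice does not matter, and $a,b$ are first straightened to be products near the seam. If their union is already smooth, straightening both sides at once does not change its class.

\begin{definition}[\cite{BKL}; see also \cite{MWW23}]
Let $Y$ be a $3$-manifold with $\partial Y=\Sigma$, and let $P\subset\Sigma$ be a finite set of signed framed points. The category $\Sk(Y,P)$ has as objects the tangles in $Y$ with boundary $P$, and
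\[
\Hom(T,T')=\Sk\big(Y\times I,\ (-T'\times\{-1\})\cup(P\times I)\cup(T\times\{1\})\big).
\]
Morphisms are composed by gluing and rescaling.
\end{definition}

A \emph{rescaling} is a map $\id_Y\times\lambda$, where $\lambda$ is an increasing diffeomorphism between two closed intervals that is a translation near each endpoint. For two given intervals, such maps $\lambda$ form a convex set. So if the boundary link of a filling is the product $P\times(\text{interval})$ along the side of the cylinder, the class of the rescaled filling does not depend on $\lambda$. In particular, rescaling a cylinder to itself does not change the class. We omit rescalings from the notation.

We will use two facts from elementary differential topology \cite[Chapters~2 and~3]{Hirsch}. The first is Sard's theorem: the critical values of a smooth real-valued function have measure zero. The second is \emph{stability}: in a smooth family of maps from a compact manifold, being an embedding and being transverse to a given closed submanifold are open conditions on the parameter.

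\section{Cornered bimodules and the gluing formulas}\label{sec:gluing}

\begin{definition}[\cite{BKL}]
Let $X$ be a $4$-manifold with corner $\Sigma$ and boundary $(-Y_1)\cup_\Sigma Y_2$. Its \emph{cornered skein lasagna bimodule} is the functor on $\Sk(Y_1,P)\times\Sk(Y_2,P)^{op}$ given by
\[
F_{X,P}(T_1,T_2)=\Sk(X,-T_1\cup T_2).
\]
A morphism $\beta$ of $\Sk(Y_2,P)$ acts by $a\mapsto a\cdot\beta$, where $a\cdot\beta$ is obtained by attaching the cylinder $Y_2\times I$ containing $\beta$ and rescaling it into a collar of $Y_2$. The action $a\mapsto\alpha\cdot a$ of $\Sk(Y_1,P)$ is defined in the same way.
\end{definition}

\begin{remark}\label{rem:grading}
A tangle with boundary $P$ has Euler characteristic $|P|/2$, so the quantity $\chi(S)-|P|/2$ is additive under gluing along such tangles. We use it in place of $\chi(S)$ to grade the morphism spaces and bimodules (compare \cite[Definition~4.5]{MWW23}). Composition, the actions and gluing then preserve the bidegree. Without this normalization they all shift it by the same constant.
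\end{remark}

\subsection{Gluing two pieces}\label{subsec:two}

Suppose that $\partial X_1=(-Y_1)\cup_\Sigma Y_2$ and $\partial X_2=(-Y_2)\cup_\Sigma Y_3$. Fix objects $T_1$ of $\Sk(Y_1,P)$ and $T_3$ of $\Sk(Y_3,P)$, and put
\[
X=X_1\cup_{Y_2}X_2,\qquad L=-T_1\cup T_3.
\]
By definition, the value of $F_{X_1,P}\otimes_{\Sk(Y_2,P)}F_{X_2,P}$ at $(T_1,T_3)$ is
\[
Q=\Big(\bigoplus_{T}F_{X_1,P}(T_1,T)\otimes_{\Z}F_{X_2,P}(T,T_3)\Big)\Big/\big\langle (a\cdot\beta)\otimes b-a\otimes(\beta\cdot b)\big\rangle,
\]
where $T$ and $\beta$ range over the objects and morphisms of $\Sk(Y_2,P)$. The outer categories act on the respective factors.

Collars of $Y_2$ in $X_1$ and $X_2$ join to form a \emph{neck} $C=Y_2\times[-1,1]\subset X$, with $X_1$ on the negative side and $C\cap\partial X=\Sigma\times[-1,1]$. Choose them so that $L\cap C=P\times[-1,1]$, with constant framing. Let $\pi\colon C\to[-1,1]$ be the projection and put $W_t=\pi^{-1}(t)$. The fillings $(a\cdot\beta)\cup b$ and $a\cup(\beta\cdot b)$ differ by a rescaling of the neck, so there is a homomorphism
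\[
\tau\colon Q\to\Sk(X,L),\qquad a\otimes b\mapsto a\cup b.
\]

\begin{definition}
A number $t\in(-1,1)$ is a \emph{regular level} of a filling $F$ of $(X,L)$ if $W_t$ misses the input balls of $F$ and is transverse to its surface. We call $F$ \emph{cuttable} if it has a regular level.
\end{definition}

The regular levels of $F$ form an open set, by compactness. At a regular level $t$, the surface meets $W_t$ in a framed tangle with boundary $P$, and $W_t$ divides $F$ into two fillings $F_{\le t}$ and $F_{\ge t}$. We regard them as fillings in $X_1$ and $X_2$ by rescaling $[-1,t]$ to $[-1,0]$ and $[t,1]$ to $[0,1]$, and set
\[
c_t(F)=F_{\le t}\otimes F_{\ge t}\in Q.
\]
Gluing the two parts again gives $F$ with its neck rescaled. Hence
\begin{equation}\label{eq:reglue}
\tau(c_t(F))=F\quad\text{in }\Sk(X,L).
\end{equation}

\begin{lemma}\label{lem:level}
Let $t$ be a regular level of $F$.
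\begin{itemize}
\item[(a)] The element $c(F):=c_t(F)$ does not depend on the choice of $t$.
\item[(b)] If an isotopy $h_s$ is stationary near $W_t$, then $t$ is a regular level of $h_1F$ and $c(h_1F)=c(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $t<u$ are regular levels, the part of $F$ in $Y_2\times[t,u]$ is a morphism $\beta$ of $\Sk(Y_2,P)$, and
\[
c_u(F)=(F_{\le t}\cdot\beta)\otimes F_{\ge u}=F_{\le t}\otimes(\beta\cdot F_{\ge u})=c_t(F).
\]
In (b), the filling is unchanged near $W_t$, and $h_s$ restricts to an isotopy of each side. By (R3), neither tensor factor changes.
\end{proof}

Only the input balls can prevent a filling from being cuttable, so we shrink them.

\begin{lemma}\label{lem:shrink}
Let $F$ be a filling, $U$ an open set containing its input balls, and $h_s$ an isotopy. There is an isotopy $e_s$, compactly supported in $U$, such that $h_se_1F$ is cuttable for every $s\in[0,1]$. In particular, every filling is isotopic to a cuttable one.
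\end{lemma}

\begin{proof}
Let $n$ be the number of input balls. The function $(s,x)\mapsto\pi(h_s(x))$ is uniformly continuous on the compact set where it is defined. So there is $\delta>0$ such that, whenever $A\subset X$ has diameter less than $\delta$ in a fixed metric, $\pi(h_s(A)\cap C)$ lies in an interval of length $1/(n+1)$ for each $s$. Enlarge the input balls slightly to disjoint balls in $U$, and let $e_s$ be a radial contraction in these larger balls that shrinks each input ball to diameter less than $\delta$.

Fix $s$. The levels meeting an input ball of $h_se_1F$ have total measure less than $1$. The levels not transverse to its surface are critical values of the restriction of $\pi$, and have measure zero by Sard's theorem. Since $(-1,1)$ has measure $2$, a regular level remains. The last assertion is the case $h_s=\id$.
\end{proof}

\begin{lemma}\label{lem:isotopy}
If $h_s$ is an isotopy and both $F$ and $h_1F$ are cuttable, then $c(F)=c(h_1F)$.
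\end{lemma}

\begin{proof}
Choose regular levels $t_0$ of $F$ and $t_1$ of $h_1F$, and apply Lemma~\ref{lem:shrink} with $U=X\setminus(W_{t_0}\cup h_1^{-1}W_{t_1})$. Then $e_s$ is stationary near $W_{t_0}$ and $h_1e_sh_1^{-1}$ is stationary near $W_{t_1}$. By Lemma~\ref{lem:level}(b), replacing $F$ with $e_1F$ changes neither $c(F)$ nor $c(h_1F)$. We may therefore assume that every $h_sF$ is cuttable, and it suffices to show that $s\mapsto c(h_sF)$ is locally constant.

Fix $s_0$, and put $G=h_{s_0}F$ and $f_r=h_{s_0+r}h_{s_0}^{-1}$ for $s_0+r\in[0,1]$. Choose two distinct regular levels $t,u$ of $G$, and a smooth function $\mu\colon X\to[0,1]$ equal to $0$ near $W_t$ and to $1$ near $W_u$. Define
\begin{equation}\label{eq:cutoff}
g_r(x)=f_{\mu(x)r}(x).
\end{equation}
Then $g_0=\id$, and all $g_r$ are the identity on $\partial X$ and on a fixed neighborhood of $W_t$. For all sufficiently small $|r|$, the following hold.
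\begin{itemize}
\item[-] The map $g_r$ is an embedding, by stability. Since it fixes $\partial X$, it maps each component of $X$ onto an open and closed subset of that component, so it is a diffeomorphism.
\item[-] The level $u$ is regular for $g_rG$, by stability and compactness of the input balls.
\item[-] The map $k_r=f_rg_r^{-1}$ is the identity on a fixed neighborhood of $W_u$. Indeed, $g_r^{-1}$ takes a small such neighborhood into $\mu^{-1}(1)$, where $f_r=g_r$.
\end{itemize}
Apply Lemma~\ref{lem:level}(b) to the isotopy $(g_{sr})_{s\in[0,1]}$ at level $t$, and then to $(k_{sr})_{s\in[0,1]}$ at level $u$. This gives
\[
c(h_{s_0}F)=c(G)=c(g_rG)=c(k_rg_rG)=c(h_{s_0+r}F).\qedhere
\]
\end{proof}

We can now invert $\tau$.

\begin{theorem}\label{thm:gluing}
Let $\Sigma$ be a closed oriented surface, possibly empty, and let $P\subset\Sigma$ be a finite set of signed framed points. Let $Y_1,Y_2,Y_3$ be compact oriented $3$-manifolds with boundary $\Sigma$, and let $X_1,X_2$ be compact oriented $4$-manifolds with $\partial X_i=(-Y_i)\cup_\Sigma Y_{i+1}$. Then the maps $\tau$ form an isomorphism of bigraded $(\Sk(Y_1,P),\Sk(Y_3,P))$-bimodules
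\[
F_{X_1,P}\otimes_{\Sk(Y_2,P)}F_{X_2,P}\;\cong\;F_{X_1\cup_{Y_2}X_2,P}.
\]
\end{theorem}

\begin{proof}
For a filling $F$ of $(X,L)$, put $\sigma(F)=c(F')$, where $F'$ is any cuttable filling isotopic to $F$. Such an $F'$ exists by Lemma~\ref{lem:shrink}, and the choice does not matter by Lemma~\ref{lem:isotopy}. In particular, $\sigma$ respects (R3).

In a relation (R1) or (R2), one of the fillings, say $F$, has an input ball $B$ outside which all the fillings agree. After applying one isotopy to all of them, we may assume that $F$ has a regular level $t$. Since $W_t$ misses $B$, this level is regular for all of them. Their parts on the side containing $B$ satisfy the same relation, and their parts on the other side coincide. So $\sigma$ respects the relation, and defines a homomorphism $\sigma\colon\Sk(X,L)\to Q$.

By \eqref{eq:reglue}, $\tau\sigma=\id$. The group $Q$ is spanned by tensors $a\otimes b$ of fillings. For these, $0$ is a regular level of $a\cup b$ and $c_0(a\cup b)=a\otimes b$. Hence $\sigma\tau=\id$.

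Finally, $\tau$ preserves the bidegree by Remark~\ref{rem:grading}. It is a map of bimodules because, for morphisms $\alpha$ of $\Sk(Y_1,P)$ and $\gamma$ of $\Sk(Y_3,P)$, both $(\alpha\cdot a)\cup(b\cdot\gamma)$ and $\alpha\cdot(a\cup b)\cdot\gamma$ are represented by the glued filling $\alpha\cup a\cup b\cup\gamma$.
\end{proof}

\begin{remark}
About (R1) and (R2), the proof uses only that they take place inside an input ball and are preserved by diffeomorphisms. It therefore applies over any commutative ground ring, and to any link homology theory for which skein lasagna modules are defined.
\end{remark}

\subsection{Self-gluing}

The argument does not require the neck to separate. Suppose that $\partial X=(-Y)\cup_\Sigma Y$. Removing an open tubular neighborhood of the corner leaves a manifold $X^0$ with boundary $(-Y)\cup(\Sigma\times I)\cup Y$. Absorbing $\Sigma\times I$ into a collar identifies $\Sk(X^0,-T\cup(P\times I)\cup T')$ with $F_{X,P}(T,T')$, compatibly with both actions. Let $\bar X^0$ be obtained from $X^0$ by identifying the two copies of $Y$, so that $\partial\bar X^0=\Sigma\times S^1$. Put
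\[
\HH_0(F_{X,P})=\Big(\bigoplus_T F_{X,P}(T,T)\Big)\Big/\langle a\cdot\beta-\beta\cdot a\rangle,
\]
where $a\in F_{X,P}(T,T')$ and $\beta\in\Hom(T,T')$.

\begin{theorem}[{\cite[Section~3.2]{BKL}}]
Gluing induces an isomorphism of bigraded groups $\HH_0(F_{X,P})\cong\Sk(\bar X^0,P\times S^1)$.
\end{theorem}

\begin{proof}
Collars of the two copies of $Y$ form a neck in $\bar X^0$. The gluings of $a\cdot\beta$ and $\beta\cdot a$ differ by a rescaling of this neck, so gluing defines a map $\tau$ on $\HH_0(F_{X,P})$. It lowers $\chi(S)$ by $|P|/2$, and so takes the grading of Remark~\ref{rem:grading} to the usual one.

For a regular level $t$ of a filling $F$ in $\bar X^0$, let $c_t(F)\in\HH_0(F_{X,P})$ be the class of $F$ cut open along $W_t$. Two regular levels $t<u$ divide $F$ into a part $\beta$ in $Y\times[t,u]$ and a remainder $a$, and $c_u(F)=a\cdot\beta=\beta\cdot a=c_t(F)$. An isotopy stationary near $W_t$ induces an isotopy of the cut-open manifold. Thus Lemma~\ref{lem:level} holds, and the proofs of Lemmas~\ref{lem:shrink} and~\ref{lem:isotopy} apply word for word. A relation (R1) or (R2) in a ball missing $W_t$ is also a relation in the cut-open manifold. So $\sigma$ is well defined and inverse to $\tau$, exactly as in Theorem~\ref{thm:gluing}.
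\end{proof}

\end{document}
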